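\documentclass[11pt,a4paper]{article}

\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Nb}{\overline N}
\newcommand{\db}{\overline d}

\title{A Proof of Win's Conjecture for Graphs of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Win conjectured in 1982 that a graph of even order $n\ge k+2$ has $k$ pairwise edge-disjoint perfect matchings whenever any two nonadjacent vertices have degree sum at least $n+k-2$. Chang, Cheng, Wang and Wei recently proved this for sufficiently large $n$. We prove the conjecture in full. More generally, for all integers $1\le k\le n-1$, with no restriction on the size or parity of $n$, we show that this degree-sum condition forces $\lfloor k/2\rfloor$ pairwise edge-disjoint Hamilton cycles and, for odd $k$, a matching of size $\lfloor n/2\rfloor$ avoiding all of them. The proof is an elementary induction on $n$.
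\end{abstract}

\section{Introduction}\label{sec:introduction}

A basic question about a dense graph is how many edge-disjoint Hamilton cycles or perfect matchings it contains. For complete graphs the answer goes back to Walecki (see \cite{Alspach}): the edges of $K_n$ can be partitioned into Hamilton cycles and at most one perfect matching. Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT} extended this to all sufficiently large regular graphs of order $n$ and degree at least $\lfloor n/2\rfloor$, building on the work of K\"uhn and Osthus~\cite{KO} on robust expanders.

For graphs that need not be regular, it is natural to ask the same question under a degree-sum condition. Write $\sigma_2(G)$ for the least value of $d_G(u)+d_G(v)$ with $u,v$ distinct and nonadjacent, and put $\sigma_2(G)=+\infty$ if $G$ is complete. By Ore's theorem~\cite{Ore}, a graph of order $n\ge3$ with $\sigma_2(G)\ge n$ is Hamiltonian, and so has two edge-disjoint perfect matchings if $n$ is even. Win predicted that each further unit in the degree sum yields one more.

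\begin{conjecture}[Win~\cite{Win}]\label{conj:win}
Every graph $G$ of even order $n$ with $\sigma_2(G)\ge n+k-2$, where $1\le k\le n-2$, has $k$ pairwise edge-disjoint perfect matchings.
\end{conjecture}

Win~\cite{Win} proved this for $k\le3$. Faudree, Rousseau and Schelp~\cite{FRS} showed that $\sigma_2(G)\ge n+2r-2$ gives $r$ edge-disjoint Hamilton cycles once $n$ is large in terms of $r$. Lu and Ning~\cite{LuNing} settled the conjecture for $k\ge n/2$ and large $n$, by finding a $k$-factor and decomposing it with the help of~\cite{CKLOT}. Lai and Yan~\cite{LaiYan} then obtained a $k$-factor whenever $1\le k\le n-1$ and $kn$ is even. The strongest result so far is the following.

\begin{theorem}[Chang, Cheng, Wang and Wei~\cite{CCWW}]\label{thm:ccww}
Let $n$ be even and sufficiently large, and let $1\le k\le n-2$. Every $n$-vertex graph $G$ with $\sigma_2(G)\ge n+k-2$ has $\lfloor k/2\rfloor$ Hamilton cycles and, if $k$ is odd, a perfect matching, no two of which share an edge.
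\end{theorem}

For $n\ge22k$ their proof uses theorems of Egawa~\cite{Egawa} and Li~\cite{Li}. In the remaining range it relies on \cite{CKLOT,KO}, and hence on the regularity lemma, so the threshold for $n$ is very large and is not made explicit. In this paper we remove both the threshold and the parity assumption.

\begin{theorem}\label{thm:main}
Let $1\le k\le n-1$, and let $G$ be an $n$-vertex graph with $\sigma_2(G)\ge n+k-2$. Then $G$ contains $\lfloor k/2\rfloor$ pairwise edge-disjoint Hamilton cycles. If $k$ is odd, they can be chosen so that the remaining edges contain a matching of size $\lfloor n/2\rfloor$.
\end{theorem}

The degree sum is best possible whenever $kn$ is even. Indeed, as noted in~\cite{LaiYan}, the join of $K_{k-1}$ with $K_1\cup K_{n-k}$ has $\sigma_2=n+k-3$ and a vertex of degree $k-1$. The case $k=2r$ of Theorem~\ref{thm:main} is the theorem of Faudree, Rousseau and Schelp for every $n\ge2r+1$. Splitting each Hamilton cycle into two perfect matchings when $n$ is even, we obtain the following.

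\begin{corollary}\label{cor:win}
Conjecture~\ref{conj:win} is true.
\end{corollary}

The proof keeps $k$ fixed and reduces $n$ by two. We first move edges so that one vertex $z$ has few non-neighbors. A counting argument shows that $z$ may then be treated as if it were joined to every other vertex by $k$ parallel edges. This allows a second vertex $x$ to be attached to $z$ alone, so its edges can be handed over to the other vertices. After $x$ and $z$ are deleted, these edges restore the degree-sum condition. The only outside result we use is Walecki's theorem.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation}

Graphs are finite and simple. Multigraphs may have parallel edges but no loops. We write $G(uv)$ for the number of edges between $u$ and $v$ in a multigraph $G$. The degree $d_G(v)$ and the minimum degree $\delta(G)$ count edges with multiplicity, and $N_G(v)$ is the set of neighbors of $v$. A \emph{non-neighbor} of $v$ is a vertex other than $v$ that is not adjacent to $v$. Cycles have length at least three, and a \emph{digon} is a pair of parallel edges.

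Fix $k\ge1$. Until Section~\ref{sec:main-proof} we assume that $kn$ is even, where $n$ is the number of vertices. A \emph{tour} on a set $V$ is a $2$-regular multigraph with vertex set $V$ that is either a cycle or the disjoint union of a digon and a cycle. A \emph{system} on $V$ is a list of $\lfloor k/2\rfloor$ tours on $V$ together with, if $k$ is odd, one perfect matching on $V$. These are its \emph{members}. We write $\mu(uv)$ for the total number of edges between $u$ and $v$ in all members, so that $\sum_v\mu(uv)=k$ for every $u$.

A system on $V(G)$ is a \emph{packing} of $G$ if $\mu(uv)\le G(uv)$ for all $u,v$, and $G$ is \emph{packable} if it has a packing. A packing of a graph has no digons, so a graph is packable exactly when it satisfies the conclusion of Theorem~\ref{thm:main}.

For a vertex $z$ of a multigraph $G$, let $G^z$ be obtained from $G-z$ by joining $z$ to every other vertex with $k$ parallel edges.

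\subsection{Useful tools}

The base of the induction is the following classical result.

\begin{lemma}[Walecki, see \cite{Alspach}]\label{lem:walecki}
The graph $K_n$ decomposes into $\lfloor(n-1)/2\rfloor$ Hamilton cycles and, if $n$ is even, one perfect matching.
\end{lemma}

Next we describe how to exchange edges between two vertices. This is a version of the switching technique of Bryant, Horsley and Maenhaut~\cite{BHM}, which is closely related to Hilton's amalgamation method~\cite{Hilton}.

Let a system on $V$ and distinct $u,v\in V$ be given. In each member $Q$, ignore any edges between $u$ and $v$, and pair the other edges at $u$ with the other edges at $v$ as follows.
\begin{itemize}[itemsep=0pt]
\item If $Q$ is a matching, there is at most one such edge at each of $u,v$, and we pair them.
\item If $Q$ is a tour and $u,v$ lie in the same component $Z$, then each component of $Z-\{u,v\}$ is a path attached to $u$ at one end and to $v$ at the other. We pair the two attaching edges.
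\item If $Q$ is a tour and $u,v$ lie in different components, we pair the edges arbitrarily.
\end{itemize}
The digraph $D_{uv}$ has vertex set $V\setminus\{u,v\}$ and one arc $p\to q$ for each pair $(up,vq)$. Loops and parallel arcs are allowed. Thus
\begin{equation}\label{eq:degrees}
d^+(p)=\mu(up)\qquad\text{and}\qquad d^-(p)=\mu(vp)
\end{equation}
for every vertex $p$ of $D_{uv}$. To \emph{switch} the arc $p\to q$ is to replace $up,vq$ by $uq,vp$ in the member that gave rise to it. Paths in $D_{uv}$ are always directed.

\begin{lemma}\label{lem:switch}
Switching any set of arcs of $D_{uv}$ produces a system. Switching the arcs of a path from $p$ to $q\ne p$ lowers $\mu(up)$ and $\mu(vq)$ by one, raises $\mu(vp)$ and $\mu(uq)$ by one, and changes no other value of $\mu$.
\end{lemma}

\begin{proof}
A perfect matching remains a perfect matching. If $u,v$ lie in the same component $Z$ of a tour, a switch reverses one of the paths of $Z-\{u,v\}$, so $Z$ is replaced by a cycle on the same vertices. If they lie in different components, switching one of the two arcs merges the components into a single cycle, while switching both interchanges $u$ and $v$. This proves the first assertion. The second holds because the changes cancel at each internal vertex of the path.
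\end{proof}

The \emph{shift from $v$ to $u$} in a multigraph $G$ gives $up$ the multiplicity $\max\{G(up),G(vp)\}$ and $vp$ the multiplicity $\min\{G(up),G(vp)\}$, for every $p\notin\{u,v\}$. It does not change the degree of any vertex outside $\{u,v\}$. This is the Kelmans operation~\cite{Kelmans}. Zhang and van Dam~\cite{ZD} showed that rainbow Hamilton cycles can be pulled back through it, and we need a similar statement for packings.

\begin{lemma}\label{lem:shift}
Let $G$ and $F$ be multigraphs on $V$, and let $u,v\in V$ be distinct. Suppose that
\[
F(vp)\le\min\{G(up),G(vp)\}\qquad\text{and}\qquad F(up)+F(vp)\le G(up)+G(vp)
\]
for every $p\notin\{u,v\}$, and that all other pairs have the same multiplicity in $F$ and $G$. If $F$ is packable, then so is $G$. In particular, this holds when $F$ arises from $G$ by a shift.
\end{lemma}

\begin{proof}
Take a packing of $F$. Decompose the arcs of $D_{uv}$ into closed walks and paths so that, for each vertex $p$, exactly $\max\{d^+(p)-d^-(p),0\}$ of the paths start at $p$ and exactly $\max\{d^-(p)-d^+(p),0\}$ end at $p$. By \eqref{eq:degrees},
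\begin{equation}\label{eq:in}
d^-(p)\le\min\{G(up),G(vp)\}.
\end{equation}
Hence, for each $p$ with $d^+(p)>G(up)$, we can select $d^+(p)-G(up)$ paths starting at $p$. Switch all the selected paths.

If a selected path starts at $p$, then now $\mu(up)=G(up)$ and $\mu(vp)=d^+(p)+d^-(p)-G(up)\le G(vp)$. If a selected path ends at $p$, then $\mu(up)$ and $\mu(vp)$ now lie between $d^+(p)$ and $d^-(p)$, so both are small enough by \eqref{eq:in}. For any other $p$ we still have $\mu(up)=d^+(p)\le G(up)$ and $\mu(vp)=d^-(p)\le G(vp)$. Thus the new system is a packing of $G$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Deletion of two vertices}

Our first lemma distributes the edges of a vertex $x$ among the other vertices.

\begin{lemma}\label{lem:delete}
Let $F$ be a multigraph on a set $V$ of $n\ge k+3$ vertices, and let $x,y,z\in V$ be distinct, with $F-z$ simple. Then there is a graph $G'$ on $V\setminus\{x,z\}$ such that
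\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item $F-\{x,z\}\subseteq G'$, and $N_{F-z}(x)\setminus\{y\}\subseteq N_{G'}(y)$;
\item $d_{G'}(v)\ge d_{F-z}(v)$ for every vertex $v$ that has a non-neighbor in $G'$;
\item if $G'$ is packable, then so is $F^z$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $V\setminus\{x,z\}$ as $v_1,\dots,v_{n-2}$ with $v_1=y$. Starting from $F-z$, shift from $x$ to $v_i$ for $i=1,\dots,n-2$ in turn. Call the resulting graph $K$, and put $G'=K-x$.

These shifts remove only edges at $x$, and the first one makes $y$ adjacent to all other neighbors of $x$. This gives (i).

No shift lowers the degree of a vertex $v\ne x$, so $d_K(v)\ge d_{F-z}(v)$. If $xv\in E(K)$, then this edge survived the shift to every $v_i\ne v$, so $v$ is adjacent to every such $v_i$. Therefore a vertex $v$ with a non-neighbor in $G'$ satisfies $d_{G'}(v)=d_K(v)$, which gives (ii).

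Finally, take a packing of $G'$. Add a digon on $\{x,z\}$ to each of its Hamilton cycles, and add the edge $xz$ to its matching if $k$ is odd. The result is a packing of the multigraph obtained from $K$ by joining $z$ to every other vertex with $k$ parallel edges. This multigraph arises from $F^z$ by the same sequence of shifts, so (iii) follows from Lemma~\ref{lem:shift}.
\end{proof}

\subsection{Reattachment of a vertex with few non-neighbors}

The next lemma is the main step. The paths in its proof play the role of Vizing's fans~\cite{Vizing}, and switching one of their arcs in a Hamilton cycle amounts to a P\'osa rotation~\cite{Posa}.

\begin{lemma}\label{lem:reattach}
Let $F$ be an $n$-vertex multigraph with $\delta(F)\ge k$, let $z$ be a vertex such that $F-z$ is simple, and let $N$ be the set of non-neighbors of $z$. Suppose that $|N|\le1$, or that there are positive integers $a,b$ such that
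\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=0pt]
\item all but at most one of the neighbors of $z$ have degree at least $k+a-1$;
\item all but at most one of the vertices of $N$ have degree at least $k+b-1$;
\item $|N|(k+a-1)\le ab$.
\end{enumerate}
If $F^z$ is packable, then so is $F$.
\end{lemma}

\begin{proof}
Given a packing of $F^z$ and a vertex $v\ne z$, call $\ell(v)=\mu(zv)$ the \emph{load} of $v$, and put $c(v)=F(zv)$. We want a packing of $F^z$ with $\ell(v)\le c(v)$ for all $v$. An edge of $F-z$ is \emph{used} if it belongs to some member, and \emph{free} otherwise. The number of free edges at $v$ is
\begin{equation}\label{eq:free}
f(v)=d_F(v)-k+\ell(v)-c(v).
\end{equation}

For $s\ne z$, write $D_s=D_{zs}$. By \eqref{eq:degrees}, the out-degree of a vertex of $D_s$ is its load, and every in-degree is at most one. If $vs$ is free, then $v$ has in-degree zero. Together with Lemma~\ref{lem:switch}, this gives two facts.
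\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item If $vs$ is free, every walk in $D_s$ starting at $v$ is a path. If $v's$ is another free edge, every path starting at $v$ is vertex-disjoint from every path starting at $v'$.
\item If $vs$ is free, switching a path of $D_s$ from $v$ to $t\ne v$ gives a packing of $F^z$ in which one unit of load has moved from $v$ to $t$, and no other load has changed.
\end{enumerate}

Suppose that $\ell(v)>c(v)$. By \eqref{eq:free} there is a free edge $vs$, and by (F1) a maximal path from $v$ in $D_s$ ends at a vertex of load zero. So (F2) lets us move one unit of load from $v$ to a vertex of load zero. Repeating this, we can arrange that
\begin{equation}\label{eq:tidy}
\ell(v)\le\max\{c(v),1\}\qquad\text{for all }v\ne z.
\end{equation}
If $N=\varnothing$, we are done. Otherwise fix $x\in N$, taking $x$ to be the exceptional vertex in (b) if there is one. With at most one more move we also get $\ell(x)=0$, which finishes the proof if $|N|=1$.

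Now let $|N|\ge2$. Among all packings of $F^z$ satisfying \eqref{eq:tidy} and $\ell(x)=0$, choose one with the least total load on $N$. Suppose for a contradiction that $\ell(w)=1$ for some $w\in N$. Then $w\ne x$, so $f(w)\ge b$ by (b) and \eqref{eq:free}. Call a vertex $t\ne z$ \emph{open} if $\ell(t)<c(t)$. By our choice,
\begin{equation}\label{eq:stuck}
\begin{gathered}
\text{no packing of $F^z$ has loads that arise from the present ones}\\
\text{by moving one unit from $w$ to an open vertex.}
\end{gathered}
\end{equation}
Note that a vertex $v\notin N\cup\{z\}$ that is not open has $\ell(v)=c(v)\ge1$.

Let $Q$ be the member containing $zw$. Every digon in the packing contains $z$, and $\ell(w)=1$, so $Q$ is a perfect matching or a Hamilton cycle. For each free edge $wr$, there is exactly one arc of $D_r$ leaving $w$; denote its head by $h(r)$. If $Q$ is a matching, then $h(r)$ is the partner of $r$ in $Q$. If $Q=zv_1v_2\cdots v_{n-1}z$ with $v_1=w$, and $r=v_j$, then $j\ge3$ and $h(r)=v_{j-1}$. In either case the $f(w)$ vertices $h(r)$ are distinct and different from $w$. None of them is open, by (F2) and \eqref{eq:stuck}. Let $R$ be the set of those that lie outside $N$. Then
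\begin{equation}\label{eq:R}
|R|\ge f(w)-|N|+1.
\end{equation}

For each $v\in R\cup\{w\}$ and each free edge $vs$, start at $v$ and follow arcs of $D_s$ until, after at least one step, we first reach a vertex that is open or lies in $N$. This is possible by (F1), since $v$ and all vertices met before we stop have positive load. Let $P(v,s)$ be the resulting path.

\medskip
\noindent\textbf{Claim.} \emph{Every path $P(v,s)$ ends in $N$.}
\medskip

Suppose that $P=P(v,s)$ ends at an open vertex $t$. By (F2) and \eqref{eq:stuck} we have $v\ne w$. So $v=h(r)\in R$ for some free edge $wr$, and $P$ avoids $w$. Switch the arc $w\to v$ of $D_r$. This moves the load of $w$ to $v$ and replaces $Q$ by a new member $Q'$. The only edge of $F-z$ that becomes used is $wr$, and $v\notin\{w,r\}$, so $vs$ is still free. Let $D'_s$ be the digraph corresponding to $D_s$ in the new packing. It suffices to find a path from $v$ to $t$ in $D'_s$, since switching that path contradicts \eqref{eq:stuck}.

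Arcs arising from members other than $Q$ are the same in $D_s$ and $D'_s$, so we may assume that $P$ has an arc arising from $Q$. The tail of this arc is not $w$, and therefore $Q$ is a Hamilton cycle. With $r=v_j$ as above, we have $v=v_{j-1}$ and
\[
Q'=z\,v_{j-1}v_{j-2}\cdots v_1\,v_jv_{j+1}\cdots v_{n-1}\,z.
\]
Write $s=v_i$. The only arc of $P$ arising from $Q$ is then $v_{n-1}\to v_{i+1}$. As $vs$ is a free edge, $i\notin\{j-1,j\}$. If $i>j$, then $Q'$ also gives the arc $v_{n-1}\to v_{i+1}$, so $P$ is a path of $D'_s$. If $i<j-1$, then $Q'$ gives the arc $v\to v_{i+1}$, and we continue from $v_{i+1}$ to $t$ along $P$. This proves the claim.

\medskip
If $P(v,s)$ ends at $t\in N$, then $t$ has positive in-degree in $D_s$, so $st$ is used. By (F1), different pairs $(v,s)$ give different ordered pairs $(s,t)$. Hence
\[
f(w)+\sum_{v\in R}f(v)\le\sum_{t\in N}\bigl(k-\ell(t)\bigr)\le k|N|-1.
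\]
Every $v\in R$ is a neighbor of $z$ with $\ell(v)=c(v)$. By (a) and \eqref{eq:free}, all but at most one of these vertices have $f(v)\ge a-1$. Using \eqref{eq:R}, we get
\[
f(w)+\bigl(f(w)-|N|\bigr)(a-1)\le k|N|-1.
\]
Thus $af(w)<|N|(k+a-1)\le ab$ by (c), contrary to $f(w)\ge b$. So every vertex of $N$ has load zero, and by \eqref{eq:tidy} we have a packing of $F$.
\end{proof}

\subsection{Reduction to a smaller graph}

We now combine the two lemmas into the induction step.

\begin{lemma}\label{lem:reduce}
Let $G$ be a non-complete graph on $n\ge k+3$ vertices with $\sigma_2(G)\ge n+k-2$. Then there is a graph $G'$ on $n-2$ vertices with $\sigma_2(G')\ge(n-2)+k-2$ such that $G$ is packable whenever $G'$ is.
\end{lemma}

\begin{proof}
Let $\Nb(v)$ be the set of non-neighbors of $v$ in $G$, and let $\db(v)=|\Nb(v)|$. The hypothesis says that $\db(u)+\db(v)\le n-k$ whenever $u\in\Nb(v)$. Choose a vertex $x$ of minimum degree, and put
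\[
b=\db(x)\qquad\text{and}\qquad a=n-k-b.
\]
Then $b\ge1$, and every $u\in\Nb(x)$ satisfies $1\le\db(u)\le a$. Consequently,
\begin{equation}\label{eq:ab}
\delta(G)=d_G(x)=k+a-1\ge k,\qquad d_G(u)\ge k+b-1\quad\text{for all }u\in\Nb(x).
\end{equation}
Choose $y\in N_G(x)$ so that the set $Y=\Nb(x)\cap\Nb(y)$ is as small as possible, and let $g=|Y|$. Double counting gives
\begin{equation}\label{eq:average}
g(k+a-1)\le\sum_{v\in N_G(x)}|\Nb(x)\cap\Nb(v)|\le\sum_{u\in\Nb(x)}\db(u)\le ab.
\end{equation}
Call a vertex $z\ne x$ \emph{good} if, after the shift from $x$ to $z$, the vertex $x$ has degree at least $k$ and $z$ has at most $\max\{g,1\}$ non-neighbors.

\medskip
\noindent\textbf{Case 1.} \emph{There is a good vertex $z$.}
\medskip

Let $F$ arise from $G$ by the shift from $x$ to $z$. All vertices other than $x$ and $z$ keep their degrees, and $\delta(F)\ge k$. The non-neighbors of $z$ in $F$ lie in $\Nb(x)\cup\{x\}$. By \eqref{eq:ab} and \eqref{eq:average}, Lemma~\ref{lem:reattach} applies to $F$ and $z$, with $x$ as the only possible exceptional vertex.

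Let $G'$ be given by Lemma~\ref{lem:delete} for $F$, $x$, $z$ and an arbitrary third vertex. If $G'$ is packable, then so are $F^z$, $F$ and $G$, by Lemmas~\ref{lem:delete}, \ref{lem:reattach} and~\ref{lem:shift} in turn. Two vertices $u,v$ that are nonadjacent in $G'$ are also nonadjacent in $G$, and Lemma~\ref{lem:delete}(ii) gives
\begin{equation}\label{eq:ore}
d_{G'}(u)+d_{G'}(v)\ge\bigl(d_G(u)-1\bigr)+\bigl(d_G(v)-1\bigr)\ge n+k-4,
\end{equation}
as required.

\medskip
\noindent\textbf{Case 2.} \emph{There is no good vertex.}
\medskip

After the shift from $x$ to $y$, the vertex $y$ has $g$ non-neighbors and $x$ has degree $n-1-(b+\db(y)-g)$. Since $y$ is not good, this degree is less than $k$. Hence
\begin{equation}\label{eq:y}
b\ge\db(y)\ge a+g.
\end{equation}
In particular, $|\Nb(x)\setminus Y|\ge a$, while each vertex of $Y$ has at most $a-1$ non-neighbors other than $x$. So we can choose $z\in\Nb(x)\setminus Y$ such that $z$ has a neighbor in $Y$ if $Y\ne\varnothing$. Put $W=\Nb(x)\cap\Nb(z)$. Then
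\begin{equation}\label{eq:W}
|W|\le\db(z)-1\le a-1\qquad\text{and}\qquad|W\cap Y|+1\le\max\{g,1\}.
\end{equation}
The number of common neighbors of $x$ and $z$ in $G$ is
\begin{equation}\label{eq:common}
n-b-\db(z)+|W|\ge k+|W|,
\end{equation}
and $y$ is one of them. If $W$ were empty, then $z$ would be good. Thus $|W|\ge1$.

Form $F_1$ from $G$ by shifting from $x$ to $z$ and then replacing the edge $xy$ by a second copy of $zy$. Form $F$ from $F_1$ by shifting from $y$ to $z$. Lemma~\ref{lem:shift} applies to the pair $G,F_1$ with $(u,v)=(z,x)$, and to the pair $F_1,F$ with $(u,v)=(z,y)$. So $G$ is packable if $F$ is.

The only parallel edges of $F$ are the two copies of $zy$. The sets of non-neighbors of $x$, $y$ and $z$ in $F$ are, respectively,
\begin{equation}\label{eq:sets}
\bigl(\Nb(x)\cup\Nb(z)\cup\{y\}\bigr)\setminus\{x\},\qquad
\Nb(y)\cup W\cup\{x\},\qquad
(W\cap Y)\cup\{x\}.
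\end{equation}
By \eqref{eq:common}, $d_F(x)\ge k+|W|-1\ge k$. Counting $zy$ twice and using \eqref{eq:W}, we also have
\[
d_F(y)=n-1-|\Nb(y)\cup W|\ge n-1-b-(a-1)=k.
\]
The degree of $z$ has not decreased, and all other vertices keep their degrees. Hence $\delta(F)\ge k$. By \eqref{eq:ab}, \eqref{eq:average} and \eqref{eq:W}, Lemma~\ref{lem:reattach} applies to $F$ and $z$, with $y$ exceptional in (a) and $x$ exceptional in (b).

Let $G'$ be given by Lemma~\ref{lem:delete} for $F$ and $x,y,z$. As in Case~1, $G$ is packable if $G'$ is, and \eqref{eq:ore} holds for all nonadjacent pairs of $G'$ that avoid $y$.

It remains to consider a non-neighbor $u$ of $y$ in $G'$. By Lemma~\ref{lem:delete}(i), $u$ is adjacent to neither $x$ nor $y$ in $F$. So \eqref{eq:sets} shows that
\[
u\in Y\cup\bigl(\Nb(z)\setminus\{x\}\bigr)\qquad\text{and}\qquad u\in\Nb(x)\cup\Nb(y).
\]
By the first inclusion and \eqref{eq:y}, the vertex $y$ has at most $g+a-1\le\db(y)-1$ non-neighbors in $G'$. Therefore
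\[
d_{G'}(y)\ge n-3-\bigl(\db(y)-1\bigr)=d_G(y)-1.
\]
By the second inclusion and the inequality $d_G(y)\ge d_G(x)$, we have $d_G(u)+d_G(y)\ge n+k-2$. Finally, $d_{G'}(u)\ge d_G(u)-1$ by Lemma~\ref{lem:delete}(ii). Thus \eqref{eq:ore} also holds for the pair $u,y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

Fix $k$, and suppose first that $kn$ is even. We use induction on $n$. If $G$ is complete, as it must be when $n=k+1$, the result follows from Lemma~\ref{lem:walecki}. If $n=k+2$, then $n$ is even and the complement of $G$ is a matching. So $G$ contains $K_n$ minus a perfect matching, which decomposes into $k/2$ Hamilton cycles by Lemma~\ref{lem:walecki}. In all other cases, let $G'$ be given by Lemma~\ref{lem:reduce}. It has $n-2\ge k+1$ vertices, so it is packable by induction. Hence $G$ is packable.

Now suppose that $k$ and $n$ are both odd, so that $n\ge k+2$. By Lemma~\ref{lem:walecki}, $K_n$ contains $(n-3)/2$ Hamilton cycles and two matchings of size $(n-1)/2$, all pairwise edge-disjoint. This settles the case where the complement of $G$ is a matching, since after relabeling the vertices that complement lies inside one of the two matchings. It covers both complete $G$ and $n=k+2$, so the same induction works once we have Lemma~\ref{lem:reduce} for odd $kn$.

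For this, introduce a dummy vertex $\omega$, joined to every vertex of every multigraph by one edge. A system on $V$ now consists of $(k-1)/2$ tours on $V$ and a perfect matching on $V\cup\{\omega\}$, so packability of a graph is again the conclusion of the theorem. We add $\omega$ to the vertex set of each digraph $D_{uv}$, where still $u,v\in V$. We do not count $\omega$ in orders or degrees of multigraphs, and we never call its edges free.

Shifts do not affect the edges at $\omega$, and Lemmas~\ref{lem:switch}, \ref{lem:shift} and~\ref{lem:delete} hold with the same proofs. In the proof of Lemma~\ref{lem:reattach} there are two points to check.
\begin{itemize}[itemsep=0pt]
\item The vertex matched to $\omega$ has one more free edge than \eqref{eq:free} states. This is harmless, since \eqref{eq:free} is used only as a lower bound.
\item No path is required to start at $\omega$. Indeed, $\ell(\omega)\le1=c(\omega)$, so we never need to move load from $\omega$, and $\omega\notin N$. Moreover, if $h(r)=\omega$, then $Q$ is the matching. As $Q$ contains $zw$, this makes $\omega$ open, contrary to \eqref{eq:stuck}. Thus $\omega\notin R$.
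\end{itemize}
Paths that pass through $\omega$ or end there are treated like any others. Hence Lemma~\ref{lem:reattach} holds, and Lemma~\ref{lem:reduce} follows as before. The theorem is proved.\qed

\end{document}
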